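\documentclass{elsarticle}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\vr}{{\bm r}}
\newcommand{\mmin}{m_{\rm min}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Pav}{\Phi_{\rm aver}}
\newcommand{\Pmax}{\Phi_{\rm max}}
\newcommand{\Pcert}{\Phi_{\rm cert}}

\begin{document}

\begin{frontmatter}
\title{Sharp asymptotics of the Multiple Pattern Matching Problem for random strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine asymptotically how many characters of a random text, on an alphabet of size $s$, must be read to find all occurrences of the words of a dictionary. If there are $r_m$ words of length $m$, the complexity rate of both the typical and the hardest dictionary is, to leading order, the root $\psi$ of $\sum_m r_m e^{-m\psi}=\psi\ln(e+1/\psi)$, truncated at $\ln s$. Bassino, Rakotoarimalala and Sportiello had determined this rate within a factor of order $\sqrt s/\ln s$.

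For at most $s^{(1-\eps)m}$ words of a common length $m$, our bounds differ by a bounded number of reads per $m$ characters of text. In particular, almost every single pattern requires $\frac nm(\log_s m-2\log_s\ln m+O(1))$ reads in a long text of length $n$, and no pattern requires more. This gives the leading constant and the second-order term in the theorem of Yao [SIAM J.\ Comput.\ 8, 1979].
\end{abstract}
\end{frontmatter}

\section{The problem}

\subsection{Definition of the problem}

We use the setting of Bassino, Rakotoarimalala and Sportiello \cite{BRS}. A \emph{dictionary} $D$ is a non-empty, possibly infinite, collection of words on an alphabet of $s\ge2$ letters. Its \emph{content} is $\vr=\{r_m\}$, where $r_m\le s^m$ counts the words of length $m$. The shortest length is $\mmin\ge2$. The \emph{multiple pattern matching problem} asks for all occurrences of all words of $D$ in a text of length $n$.

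An algorithm knows $D$, never errs, and is charged only for the text characters that it reads. For a uniformly random text, the least possible expected number of reads is $n\,\Phi(D)/\ln s+o(n)$. This defines $\Phi(D)$; the limit exists by superadditivity. One has
\begin{equation}\label{eq.triv}
\frac{\ln s}{\mmin}\le\Phi(D)\le\ln s .
\end{equation}
Let $\Pmax(\vr)$ be the supremum of $\Phi(D)$ over dictionaries of content $\vr$, and $\Pav(\vr)$ its mean when the words are independent and uniform. Adding words can only increase $\Phi$, so our lower bounds also hold when the words are sampled without repetition.

A \emph{candidate} is a word of $D$ together with a \emph{window}, that is, an interval of text positions of the same length. A set of positions is a \emph{certificate} if every candidate either disagrees with the text at one of these positions or has its whole window in the set. An algorithm can stop exactly when it has read a certificate. Replacing the number of reads by the size of a smallest certificate, and the limit by a lower limit, defines $\Pcert(\vr)\le\Pav(\vr)$.

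\subsection{The result and its implications}

The main theorem of \cite{BRS} is expressed through $\phi=\max_m\frac1m\ln(s\,m\,r_m)$. It states that
\[
\frac{\ln s}{5\sqrt s}\Big(\phi+\frac1{2s\,\mmin}\Big)\le\Pav\le\Pmax\le2\Big(\phi+\frac1{2s\,\mmin}\Big).
\]
The two sides differ by a factor that exceeds $13$ and is unbounded in $s$. To close this gap we need a different function of the content. Let
\[
F(z)=\sum_m r_m e^{-mz},\qquad h(z)=z\ln(e+1/z),
\]
\begin{equation}\label{eq.psi}
\psi=\psi(\vr)=\sup\{z\in(0,\ln s]\;:\;F(z)\ge h(z)\}.
\end{equation}
As $F$ decreases and $h$ increases, $F(z)\ge h(z)$ for $0<z<\psi$. If $\psi<\ln s$, monotone convergence gives $F(\psi)\le h(\psi)$. Put
\[
\rho_*=\frac{\psi}{\ln s},\qquad t=\rho_*\mmin,\qquad
\nu=\min\big(\#\{m:r_m>0\},\,\lceil t\rceil\big).
\]
Thus $\rho_*$ is the predicted fraction of the text to be read, and $t$ is the predicted number of reads in a shortest window.

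\begin{theorem}\label{thm1}
There is an absolute constant $\kappa$ such that, for all $s\ge2$ and all contents $\vr$,
\[
\psi-\kappa\,\frac{\ln s}{\mmin}\le\Pav\le\Pmax\le
\psi+\kappa\,\frac{\ln s+\ln\ln(e+\nu)+\rho_*\ln\mmin}{\mmin}.
\]
The lower bound also holds for $\Phi(D)$ itself, except with probability at most $(\rho_*/s)^{t-1}$ over the choice of $D$.
\end{theorem}

A dictionary is \emph{uniform} if its words have a common length.

\begin{theorem}\label{thm2}
For every $\eps\in(0,1)$ there is a constant $\kappa_\eps$, independent of $s$, with the following property. For uniform dictionaries of $r\le s^{(1-\eps)m}$ words of length $m$, both $\Pav$ and $\Pmax$ are within $\kappa_\eps(\ln s)/m$ of
\[
\frac{Q-\ln Q-\ln\ln(e+m/Q)}{m},\qquad Q=\ln(mr).
\]
In particular, for a single word both are equal to
\[
\frac{\ln m-2\ln\ln m+O(\ln s)}{m}.
\]
\end{theorem}

\begin{corollary}\label{cor}
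Uniformly in $s$ and $\vr$:
\begin{itemize}
\item[(a)] $\Pcert$, $\Pav$ and $\Pmax$ are all equal to $\psi\,\big(1+O(\ln(2+t)/t)\big)$. For fixed $s$, we have $t\to\infty$ whenever $\mmin\to\infty$.
\item[(b)] $\Pav$ and $\Pmax$ are within an absolute constant factor of $\phi$.
\item[(c)] As $t\to\infty$, $(1-o(1))\phi\le\Pav\le\Pmax\le(2+o(1))\phi$. Both constants, $1$ and $2$, are attained.
\end{itemize}
\end{corollary}

Informally, if a fraction $z/\ln s$ of the text is read, about $F(z)$ candidates per position survive. Each read can be aimed at its own group of survivors. Its position can be chosen in about $1/z$ ways, and this freedom lets it eliminate about $\ln(1/z)$ survivors at once. Equation \eqref{eq.psi} balances the two quantities.

Two of the error terms in Theorem \ref{thm1} cannot be removed. For a fixed word and $s\to\infty$, $\psi$ stays bounded, so \eqref{eq.triv} shows that the term $\ln s$ is needed in the upper bound. Next, fix $s$ and take all words of length $m$ that begin with ${\tt a}^k$, where $k=\lfloor\frac12\log_s m\rfloor$. A position lies outside every occurrence with probability at most $(1-s^{-k})^{\lfloor m/k\rfloor}$, so $\Phi=\ln s-o(1/m)$. On the other hand $\psi\le((m-k)\ln s+1)/m$ for large $m$. So the term $\rho_*\ln\mmin$ is needed, and Theorem \ref{thm2} fails for $\eps=0$.

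We do not know whether the term $\ln\ln(e+\nu)$ is needed. Our constants are large and not optimised, so the explicit bounds of \cite{BRS} can be better for short words.

\subsection{Previous results}

\noindent{\bf Single-word dictionaries.}\quad
Knuth, Morris and Pratt \cite{KMP} showed that $O(n\log_s m/m)$ reads suffice on average; see also the backward-scanning algorithms of \cite{CCG}. Yao \cite{yao} proved that this order is optimal for almost all words. Boyer--Moore automata \cite{KMP,BCG} remember the letters already read and inspect the rightmost unknown one, an idea that we use in Section \ref{sec.unif}. Didier and Tichit \cite{didier,DT} compute optimal strategies for a given word within a large class of algorithms. We are not aware of earlier matching bounds on the leading constant or on the second-order term.

\medskip
\noindent{\bf Several words.}\quad
Fredriksson and Grabowski \cite{FG} read a regularly diluted text and then verify the surviving candidates. The lower bound stated in \cite{FN} for uniform dictionaries has a flawed proof, as reported in \cite{BRS}. The latter paper extended both the dilution algorithm and Yao's lower bound to arbitrary contents, and \cite{BRS2} treats approximate matching.

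Our lower bound keeps the plan of \cite{yao,BRS}, which is to restrict to a block and take a union bound over its possible certificates. In place of Yao's Counting Lemma we use Suen's inequality, together with the fact that an algorithm rarely sees self-overlapping letters.

Section \ref{sec.alg} describes the algorithm, Section \ref{sec.ub} proves the upper bounds, and Section \ref{sec.lb} proves the lower bounds. Elementary estimates on $\psi$ are in the appendix.

\section{The algorithm}\label{sec.alg}

An unread letter is uniform conditionally on everything read so far. Hence, for a fixed candidate and a fixed set $P$ of positions in its window,
\begin{equation}\label{eq.mart}
s^{\#\{\text{reads in }P\}}\;\mathbf 1\{\text{all these reads agree with the candidate}\}
\end{equation}
is a martingale. In particular, the candidate survives $u$ further reads in $P$ with probability at most $s^{-u}$. To \emph{verify} a candidate is to read its window until a disagreement is found or the window is exhausted. This costs at most $s/(s-1)\le2$ new reads on average.

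\subsection{Cells and searches}

Fix an integer $q\le\mmin/2$. \emph{Cell} $k$ is the interval $((k-1)q,kq]$. A candidate of length $m$ whose window ends at $y$ belongs to \emph{round} $k=\lfloor y/q\rfloor$ and has \emph{depth} $a(m)=\lfloor m/q\rfloor-1\ge1$. Its \emph{core} is the union of the cells $k-a(m)+1,\dots,k$, which lies inside its window. A round has at most
\[
N_a=q\sum_{m:\,a(m)=a}r_m
\]
candidates of depth $a$. A candidate is \emph{alive} if it agrees with all letters read so far in its core.

Rounds are performed in increasing order, and $\cF_k$ denotes the information available after round $k$. Round $k$ performs a \emph{search}, which depends on an integer $K\ge0$. The search reads only new positions that are common to the cores of the round.
\begin{description}
\item[Step 1.] While more than $K$ candidates of the round are alive, read a position.
\item[Step 2.] If some are still alive, choose $K$ unread positions such that each of these candidates prescribes a single letter at all $K$ of them. Read these positions, and then others, stopping as soon as no candidate of the round is alive.
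\end{description}
The choice in Step 2 is possible whenever $Ks^K$ positions are available. Indeed, the letters that at most $K$ candidates prescribe at a position form one of at most $s^K$ tuples. This holds for every dictionary.

\begin{lemma}\label{lem.mom}
Let $\frac12\le\theta<1$, $\eta=1-\theta$ and $\Lambda=5s^2/\eta^2$. The following bounds hold conditionally on the past, also if the search is interrupted.
\begin{itemize}
\item[(i)] The number $G$ of reads in Step 2 satisfies $\E\,s^{\theta G}\le\Lambda$.
\item[(ii)] Suppose that $S$ candidates of a round are alive at some moment. Let $U$ count the later reads, in the common part of their cores, made while more than $K$ of them are alive. Then $\E\,s^{\theta U}\le s\Lambda\,(1+S/(K+1))^\theta$.
\end{itemize}
\end{lemma}

\noindent{\it Proof.}
Suppose that an integer variable $V\ge0$ satisfies $\Prob(V>u)\le(s+u)s^{-u}$ for all integers $u\ge0$. Since $1-s^{-\eta}\ge\eta/2$,
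\[
\E\,s^{\theta V}\le1+s^2\sum_{u\ge0}(1+u)s^{-\eta u}\le\Lambda .
\]
For $1\le u\le K$, the event $G>u$ forces the first $u$ letters read to be equal, which has probability at most $s^{1-u}$. For $u>K$ it has probability at most $Ks^{-u}\le us^{-u}$. This proves (i).

For (ii), Markov's inequality gives $\Prob(U>u)\le Ss^{-u}/(K+1)$. Let $u_0\ge0$ be the least integer with $s^{u_0}\ge S/(K+1)$, and take $V=(U-u_0)^+$. \qed

\subsection{Pacing the reads}

A read made to eliminate the survivors of one round also filters the candidates of later rounds. We therefore keep a \emph{credit} $B_k$ of reads made ahead of schedule, and deduct it from later cells.

The parameters are $\rho\le\frac14$, $b\ge2$, and an integer $q$ with $4b+4\le q\le\mmin/2$. The schedule allots $c=\rho q$ reads to each cell. Let $K$ be the largest integer with $2Ks^K\le q$, so that
\begin{equation}\label{eq.K}
q<s^{2(K+1)} .
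\end{equation}
Set $B_0=0$. Round $k$ reads only in cell $k$, as follows.
\begin{itemize}
\item Run the search, and let $n_k$ count its reads. Interrupt it as soon as $B_{k-1}+n_k-c>b$; we call this an \emph{overflow}.
\item After an overflow, read the rest of the cell and set $B_k=b$.
\item Otherwise, make further reads if necessary, until the number $\ell_k$ of reads in the cell is at least $c-B_{k-1}$. Set $B_k=B_{k-1}+\ell_k-c$.
\end{itemize}
After the last round, verify every candidate that was alive at the end of its round.

Since $n_k\le b+c+1\le q/2$, Step 2 always has enough positions. With $\ell_k=q$ after an overflow, we have $0\le B_k\le b$ and
\begin{equation}\label{eq.credit}
\ell_k\ge c+B_k-B_{k-1},\qquad B_k\le\max(1,\,B_{k-1}+n_k-c).
\end{equation}
The first relation is an equality unless there is an overflow.

\begin{proposition}\label{prop.alg}
Let $\omega_a=N_a\,s^{-c(a-1)}/(K+1)$. If $\sum_a\omega_a^\theta\le1$ and $s^{\theta c}\ge4s\Lambda^2$, then every dictionary of content $\vr$ satisfies
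\[
\Phi(D)/\ln s\le\rho+s^{1-b/2}+2s^{-b}.
\]
\end{proposition}

\noindent{\it Proof.}
Let $S_{k,a}$ count the candidates of round $k$ and depth $a$ that are alive when the round starts. By \eqref{eq.credit}, their core then contains at least $c(a-1)+B_{k-1}-B_{k-a}$ reads, all made after round $k-a$. So \eqref{eq.mart} gives
\[
\E\big[s^{B_{k-1}}S_{k,a}\,\big|\,\cF_{k-a}\big]\le(K+1)\,\omega_a\,s^{B_{k-a}} .
\]
By Lemma \ref{lem.mom} and the subadditivity of $z\mapsto z^\theta$,
\[
\E\big[s^{\theta n_k}\,\big|\,\cF_{k-1}\big]\le s\Lambda^2\Big(1+\sum_a\Big(\frac{S_{k,a}}{K+1}\Big)^\theta\Big).
\]
Put $X_k=\E\,s^{\theta B_k}$ and $Y_k=\E\,s^{\theta(B_{k-1}+n_k-c)}$. The last two displays and Jensen's inequality give
\[
Y_k\le s\Lambda^2s^{-\theta c}\Big(X_{k-1}+\sum_{a\le k}\omega_a^\theta X_{k-a}\Big)\le\tfrac12\max_{j<k}X_j .
\]
Also $X_0=1$, and $X_k\le s+Y_k$ by \eqref{eq.credit}. By induction, $X_k\le2s$ and $Y_k\le s$. Hence each round overflows with probability at most $s^{1-\theta b}\le s^{1-b/2}$. Summing \eqref{eq.credit}, the rounds make at most $\rho n+b+ns^{1-b/2}$ reads on average.

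A candidate of depth $a$ can outlive its round only after an overflow. It has then survived at least $c(a-1)-b+q$ reads. The mean number of such candidates per round is thus at most $(K+1)s^{b-q}\sum_a\omega_a\le qs^{-b}$. Their verification costs at most $2ns^{-b}$ reads in total. \qed

\section{The upper bound}\label{sec.ub}

We shall use twice the following remark. If $\rho\ge\rho_*$ and $c=\rho q\ge2$, then
\begin{equation}\label{eq.qh}
q\,h(\psi)\le q\,h(\rho\ln s)\le c\,\ln s\,\ln(e+q).
\end{equation}

\subsection{Arbitrary dictionaries}

\begin{proposition}\label{prop.UB}
For every content,
\[
\Pmax\le\psi+O\Big(\frac{\ln s+\ln\ln(e+\nu)+\rho_*\ln\mmin}{\mmin}\Big).
\]
\end{proposition}

\noindent{\it Proof.}
Let $\kappa_1$ be a large absolute constant, and set
\[
\eta=\frac1{2+\ln\nu},\qquad c_0=24+8\log_s\frac1\eta,\qquad b=2+2\log_s\mmin,
\]
and $\Gamma=\kappa_1(c_0+\rho_*b)$. It suffices to prove that $\Pmax/\ln s\le\rho_*+8\Gamma/\mmin$. This is trivial if $\rho_*=1$ or $\mmin\le8\Gamma$, so we exclude these cases. In particular $F(\psi)\le h(\psi)$.

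\medskip
\emph{The case $\rho_*>1/8$.} Here dilution as in \cite{FG,BRS}, with a non-integer spacing, is enough. Let $\rho=\rho_*+(2+\log_s\mmin)/\mmin$; we may assume that $\rho<1$. Read the positions $\lceil j/\rho\rceil$, $j\ge1$, and verify the candidates that agree with them. A window of length $m$ contains more than $\rho m-1$ of these positions. The mean number of survivors per position is therefore at most
\[
s\sum_m r_ms^{-\rho m}\le\frac{h(\psi)}{s\,\mmin}\le\frac1{\mmin}.
\]
Thus $\Pmax/\ln s\le\rho+2/\mmin\le\rho_*+\Gamma/\mmin$.

\medskip
\emph{The case $\rho_*\le1/8$.} We apply Proposition \ref{prop.alg} with $\theta=1-\eta$ and
\[
\rho=\rho_*+\Gamma/\mmin\le\tfrac14,\qquad q=\big\lceil\max(c_0/\rho,\,4b+4)\big\rceil .
\]
As $\mmin\ge\kappa_1$ is large, we have $4b+4\le\mmin/20$. Also $c_0/\rho\le\mmin/\kappa_1$, so $q\le\mmin/2$. The quota $c=\rho q$ satisfies
\[
\frac{\Gamma}{2\kappa_1}\le\max(c_0,\rho_*b)\le c\le c_0+1+\rho_*(4b+4)+\frac\Gamma{20}\le\frac\Gamma{10}.
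\]
In particular $s^{\theta c}\ge s^{12}\eta^{-4}\ge4s\Lambda^2$.

It remains to bound $\sum_a\omega_a^\theta$. By \eqref{eq.K} and \eqref{eq.qh},
\[
q\,h(\psi)/(K+1)\le4c\,(\ln s)^2\le s^c .
\]
Define
\[
\pi_a=\frac1{h(\psi)}\sum_{m:\,a(m)=a}r_me^{-m\psi},\qquad f_a=\Big(\frac{aq}{\mmin}-1\Big)^+,
\]
so that $\sum_a\pi_a\le1$. A word of length $m$ and depth $a$ has $c(a-1)\ge\rho m-3c$ and $m/\mmin\ge1+f_a$. Therefore
\[
\omega_a\le s^{4c}\,\pi_a\,s^{-\Gamma(1+f_a)}\le s^{-\Gamma/2}\,\pi_a\,2^{-f_a}.
\]
Since $\theta\ge\frac12\ge\eta$, H\"older's inequality gives
\[
\sum_a\omega_a^\theta\le s^{-\Gamma/4}\Big(\sum_{a:\,\pi_a>0}2^{-f_a}\Big)^{\eta}.
\]
The inner sum is at most the number of distinct lengths. It is also at most
\[
\frac{\mmin}q+\frac1{1-2^{-q/\mmin}}\le\frac{3\mmin}q=\frac{3(t+\Gamma)}c\le9\kappa_1\lceil t\rceil .
\]
So it is at most $9\kappa_1\nu$. As $\nu^\eta\le e$, we get $\sum_a\omega_a^\theta\le3e\sqrt{\kappa_1}\,2^{-\kappa_1/4}\le1$. Proposition \ref{prop.alg} now gives $\Pmax/\ln s\le\rho+2/\mmin$. \qed

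\subsection{Uniform dictionaries}\label{sec.unif}

The term $\rho_*\ln\mmin$ arises because a cell must be long enough to contain almost every search. For uniform dictionaries we avoid it by letting a search extend into earlier cells.

\begin{proposition}\label{prop.unif}
For $r\le s^{(1-\eps)m}$ words of length $m$, $\Pmax\le\psi+O_\eps((\ln s)/m)$.
\end{proposition}

\noindent{\it Proof.}
Set $J=\lceil4/\eps\rceil$, $\beta=1/(2J+2)$ and $c_0=14+4/(\eps\beta)$. Let $\Gamma$ be large in terms of $\eps$. By \eqref{eq.triv} we may assume that $m$ is large in terms of $\eps$ and $\Gamma$. Evaluating $F$ and $h$ at $(1-3\eps/4)\ln s$ shows that $\rho_*\le1-3\eps/4$. Hence
\[
r\le h(\psi)s^t,\qquad \rho:=\rho_*+\Gamma/m\le1-\eps/2 .
\]
Let $q$ be the least multiple of $J$ with $c:=\rho q\ge c_0$. Then $c\le c_0+J$, and $q\le cm/\Gamma\le\eps m/12$. Let $K$ be the largest integer with $JKs^K\le q$, so that $q<Js^{2(K+1)}$. All candidates have the same depth $a=\lfloor m/q\rfloor-1$. Put $g=a-\lceil a/J\rceil$.

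\medskip
\emph{The algorithm.} In each cell, call $q/J$ positions \emph{reserved} and the other $p=q-q/J$ positions \emph{plain}. Round $k$ consists of the search alone, with no credit. The $K$ special positions of Step 2 are taken among the reserved positions of cell $k$. Every other read is made at the rightmost unread plain position of the cells $k-g+1,\dots,k$. If there is none, the round is interrupted. Candidates that outlive their round are verified at the end.

Such a candidate agrees with the text at $pg$ prescribed positions, and
\[
pg\ge(1-\eps/2)m-3q\ge(1-3\eps/4)m .
\]
So verification costs at most $2rs^{-pg}=O_\eps(1/m)$ reads per text position.

\medskip
\emph{A recurrence.} Let $T_k$ be the total number of reads in the first $k$ rounds; $T_k=0$ for $k<a$. Let $G_k$ count the reads in Step 2 of round $k$. Let $U_k$ count the reads in the core of round $k$, up to the end of that round, made while more than $K$ of its candidates are alive. We claim that, for $k\ge a$,
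\begin{equation}\label{eq.rec}
T_k\le G_k+\max\Big\{T_{k-1},\ \max_{0\le v<g}\big(T_{k-a+v}-pv+U_k\big)\Big\}.
\end{equation}
This is clear if Step 1 of round $k$ reads nothing. Otherwise the core contains exactly $U_k$ reads at the end of Step 1, and we must count the reads to its left. If none was made after round $k-a$, there are $T_{k-a}$ of them. If not, let $k-a+v$ be the last round that made one, so that $1\le v<g$. At that time the $pv$ plain positions in the first $v$ cells of the core had already been read. So there are at most $T_{k-a+v}-pv$ reads to the left of the core. This proves \eqref{eq.rec}.

\medskip
\emph{Summing over chains.} Iterating \eqref{eq.rec} bounds $T_k$ by a maximum over chains that descend from $k$ to an index below $a$. A \emph{short} step from $j$ has length $1$ and value $G_j$. A \emph{long} step from $j$ has length $a-v>a/J$ and value $G_j+U_j-pv$.

Fix a chain, and split its long steps into $J$ families according to their rank modulo $J$. Within a family the starting indices are at least $a$ apart. Put $u_*=\log_s(1+qr/(K+1))$. Lemma \ref{lem.mom} with $\theta=\frac12$ gives
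\[
\E\big[s^{G_j/2}\,\big|\,\cF_{j-1}\big]\le s^7,\qquad
\E\big[s^{U_j/2}\,\big|\,\cF_{j-a}\big]\le s^{8+u_*/2}.
\]
Apply H\"older's inequality with $J+1$ factors, one for all the $G_j$ and one for the $U_j$ of each family, and condition successively within each factor. This bounds $\E\,s^{\beta(\text{value of the chain}\,-\,ck)}$ by a product of weights, one per step:
\[
s^{\beta(14-c)}\quad\text{(short)},\qquad
s^{\beta(30+u_*-ca-(p-c)v)}\quad\text{(long)}.
\]

By \eqref{eq.qh}, $q\,h(\psi)/(K+1)=O_\eps((\ln s)^2)$. So $u_*\le t+O_\eps(1)$, with a constant that does not depend on $\Gamma$. Since $ca\ge t+\Gamma-2c$, we can choose $\Gamma$ so that $ca\ge u_*+30+3/\beta$. Moreover $c\ge14+2/\beta$ and $p-c\ge\eps q/4\ge1/\beta$. The weights of all types of step therefore sum to at most $\frac14+\frac18\sum_{v\ge0}2^{-v}=\frac12$.

Summing over chains gives $\E\,s^{\beta(T_k-ck)}\le2$, and so $\E\,T_k\le ck+1/\beta$. Thus $\Pmax/\ln s\le\rho+O_\eps(1/m)$. \qed

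\section{The lower bound}\label{sec.lb}

\begin{proposition}\label{prop.LB}
There is an absolute constant $\kappa$ such that $\Pav\ge\psi-\kappa(\ln s)/\mmin$. The same bound holds for $\Phi(D)$, except with probability at most $(\rho_*/s)^{t-1}$. Moreover,
\[
\Pcert\ge\psi-\kappa\ln(s+t)/\mmin .
\]
\end{proposition}

Let $t_0$ be a large absolute constant. The statement is trivial for $t\le t_0+1$, so we assume that $t>t_0+1$.

\subsection{Reduction to a finite text}

Put $\rho=\rho_*-1/\mmin$ and $z=\rho\ln s$. Since $F(z)\ge h(z)$, there is an integer $\lambda\ge0$ such that, with $M=2^\lambda\mmin$,
\begin{equation}\label{eq.scale}
\Omega:=\sum_{M\le m<2M}r_ms^{-\rho m}\ge2^{-\lambda-1}h(z)=\frac{\mmin}{2M}\,h(z).
\end{equation}
Let $\tau=\rho M\ge t-1>t_0$. We consider a \emph{block} of $3M$ positions, numbered from $1$, and its windows
\[
W_{y,m}=(y-m,y],\qquad 2M<y\le3M,\quad M\le m<2M .
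\]
A \emph{partial word} $x$ assigns letters to a subset $I$ of the block. Write $|x|=|I|$ and $t_{y,m}=|I\cap W_{y,m}|$. Call $x$ \emph{valid} for $D$ if every candidate on one of these windows either disagrees with $x$ or has its window inside $I$. The restriction of a certificate to a block is valid.

Call the pair $(y,m)$ \emph{repetitive} if, for some $d\ne0$, the set
\[
\{i\in I\cap W_{y,m}\;:\;i+d\in I\}
\]
has at least $\tau/2$ elements and $x_i=x_{i+d}$ for all of them. Call $(y,m)$ \emph{bad} if it is repetitive or if $|x|>\tau^3$. Define
\[
p_{y,m}=\begin{cases}0&\text{if $(y,m)$ is bad},\\(\rho m-t_{y,m})^+\,s^{-\rho m}&\text{otherwise},\end{cases}
\qquad \mu(x)=\sum_{y,m}r_m\,p_{y,m}.
\]
The quantity $\mu(x)$ depends on the content, but not on the words of $D$.

\subsection{Certificates of a random dictionary}

We use Janson's form \cite[Theorem 2]{janson} of Suen's inequality \cite{suen}. Let $\cE_y$ be finitely many events, with a graph $\sim$ on their indices. Assume that any two disjoint subfamilies with no edge between them are independent. Put
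\[
\mu_0=\sum_y\Prob(\cE_y),\quad
\Delta=\sum_{\{y,y'\}:\,y\sim y'}\Prob(\cE_y\cap\cE_{y'}),\quad
\delta=\max_y\sum_{y'\sim y}\Prob(\cE_{y'}).
\]
Then the probability that no $\cE_y$ occurs is at most $\exp(-\mu_0+\Delta e^{2\delta})$.

\begin{lemma}\label{lem.suen}
A fixed partial word $x$ is valid for a random $D$ with probability at most $e^{-\mu(x)/2}$.
\end{lemma}

\noindent{\it Proof.}
We may assume that $|x|\le\tau^3$. Consider one random word $w$ of length $m\in[M,2M)$. For each $y$ with $p_{y,m}>0$, toss an independent coin with success probability $p_{y,m}s^{t_{y,m}}$. This number is at most $1$, because $u\le s^u$ for all real $u$. Let $\cE_y$ be the event that the coin succeeds and that $w$, placed on $W_{y,m}$, agrees with $x$. Then
\[
\Prob(\cE_y)=p_{y,m}\le2\tau s^{-\tau}.
\]
These windows have $t_{y,m}<\rho m<m$, so if $x$ is valid then no $\cE_y$ occurs.

Join $y$ and $y'$ if the two events involve a common letter of $w$. This forces $y'-y\in I-I$, so all degrees are at most $\tau^6$. Since $(y,m)$ is not repetitive, two such events either are incompatible or share fewer than $\tau/2$ letters of $w$. Hence $\Prob(\cE_y\cap\cE_{y'})\le s^{\tau/2}p_{y,m}p_{y',m}$. It follows that
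\[
\delta\le2\tau^7s^{-\tau},\qquad\Delta\le2\tau^7s^{-\tau/2}\mu_0 .
\]
For $\tau\ge t_0$ we get $\Delta e^{2\delta}\le\mu_0/2$, so no $\cE_y$ occurs with probability at most $e^{-\mu_0/2}$. The words are independent, and multiplying over them proves the lemma. \qed

\medskip
By Lemma \ref{lem.suen},
\[
\E_D\sum_{x\text{ valid}}(\rho/s)^{|x|}e^{\mu(x)/2}\le\sum_x(\rho/s)^{|x|}=(1+\rho)^{3M}\le e^{3\tau}.
\]
Apply Markov's inequality to the sum over valid $x$. Except with probability $(\rho/s)^\tau\le(\rho_*/s)^{t-1}$, the dictionary is such that
\begin{equation}\label{eq.good}
\mu(x)\le2(|x|+\tau)\ln(s/\rho)+6\tau\qquad\text{for every valid }x .
\end{equation}

\subsection{The partial word seen by an algorithm}

\begin{lemma}\label{lem.rep}
Run any algorithm on a random text, and let $x$ record its reads in a fixed block. For each $(y,m)$, the probability that $|x|\le\tau^3$ and $(y,m)$ is repetitive is at most $\tau^6s^{1-\tau/4}$.
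\end{lemma}

\noindent{\it Proof.}
Let $i_1,i_2,\dots$ be the positions read in the block, in chronological order. A \emph{$d$-pair} is a pair $(i,i+d)$ of positions of the block with $i\in W_{y,m}$. It is \emph{completed} when both positions have been read. One read completes at most two $d$-pairs.

Suppose that the event occurs with shift $d$, and let $(i_u,i_v)$ be a $d$-pair that is completed first. Then $u,v\le\tau^3$. Furthermore, at least $\tau/4-1$ reads after time $\max(u,v)$ complete a $d$-pair, and every read that does so returns the letter already seen at the other end of the pair.

For fixed $(u,v)$, the shift $d=i_v-i_u$ is known at time $\max(u,v)$. Each later read of this kind returns the required letter with conditional probability at most $1/s$. So the event occurs with this $(u,v)$ with probability at most $s^{1-\tau/4}$. Now sum over $(u,v)$. \qed

\subsection{Estimates}

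\noindent{\it Proof of Proposition \ref{prop.LB}.}
Fix $D$ satisfying \eqref{eq.good}, and an algorithm that makes $R$ reads on average in a text of length $n$. Place the block uniformly at random in the text, and let $x$ record the reads in it. Each position of the block is read with probability at most $\sigma=R/(n-3M+1)$. We show that $\sigma\ge\rho-65/\mmin$, and may assume that $\sigma\le\rho$.

We have $\E|x|\le3\tau$ and $\E\,t_{y,m}\le\sigma m$. By Markov's inequality and Lemma \ref{lem.rep}, each pair $(y,m)$ is bad with probability at most
\[
3\tau^{-2}+\tau^6s^{1-\tau/4}\le1/(2\tau).
\]
Since $\rho m\le2\tau$, it follows that $\E\,p_{y,m}\ge s^{-\rho m}((\rho-\sigma)M-1)$. Summing over the windows,
\begin{equation}\label{eq.low}
\E\,\mu(x)\ge M\,\Omega\,\big((\rho-\sigma)M-1\big).
\end{equation}
On the other hand, $x$ is valid. Using \eqref{eq.good} and $\ln(es/\rho)\le2\ln s+\ln(e+1/z)$,
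\begin{equation}\label{eq.high}
\E\,\mu(x)\le8M\rho\ln(es/\rho)\le32\,M\,h(z).
\end{equation}
Together, \eqref{eq.scale}, \eqref{eq.low} and \eqref{eq.high} give $(\rho-\sigma)M-1\le64M/\mmin$, as required.

Letting $n\to\infty$, we obtain $\Phi(D)/\ln s\ge\rho_*-66/\mmin$. The dictionaries that violate \eqref{eq.good} lower the average of this bound by at most $\rho s^{-\tau}\le1/\mmin$. This proves the first two statements.

\medskip
For certificates, Lemma \ref{lem.rep} is not available, and we compensate by thinning the events. Keep $M$, and replace $\rho$ and $\tau$ by
\[
\rho'=\rho-8\log_s(2+t)/\mmin,\qquad\tau'=\rho'M .
\]
We may assume that $\rho'\mmin\ge t_0$, since otherwise the claim is trivial. Call a pair bad only when $|x|>\tau'^3$, and divide every $p_{y,m}$ by $4\tau'^6$.

Each coin in Lemma \ref{lem.suen} now succeeds with probability at most $1/(4\tau'^6)$. Hence $\Prob(\cE_y\cap\cE_{y'})\le p_{y,m}/(4\tau'^6)$ and $\Delta\le\mu_0/4$. So that lemma and \eqref{eq.good} remain true. In \eqref{eq.low}, the factor $\Omega$ is replaced by
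\[
\frac1{4\tau'^6}\sum_{M\le m<2M}r_ms^{-\rho'm}\ge\frac{(2+t)^{8\cdot2^\lambda}}{4\,(2^\lambda t)^6}\,\Omega\ge\Omega ,
\]
while \eqref{eq.high} persists because $h$ is increasing. The argument above, applied to a smallest certificate of each text, gives $\Pcert/\ln s\ge\rho'-66/\mmin$. \qed

\medskip
Propositions \ref{prop.UB} and \ref{prop.LB} give Theorem \ref{thm1}. Propositions \ref{prop.unif} and \ref{prop.LB}, with Lemma \ref{lem.psi}(ii) below, give Theorem \ref{thm2} for $m\ge1/\eps$, in which case $\psi<\ln s$. For smaller $m$ it follows from \eqref{eq.triv}.

\appendix
\section{Elementary estimates on $\psi$}

\begin{lemma}\label{lem.psi}
Let $y=\mmin\psi$.
\begin{itemize}
\item[(i)] For every content, $\psi\le2\phi$ and $\phi\le\psi+O(\ln(s+y)/\mmin)$.
\item[(ii)] For $r$ words of length $m$ with $\psi<\ln s$, and $Q=\ln(mr)$,
\[
y=Q-\ln Q-\ln\ln(e+m/Q)+O(1).
\]
\end{itemize}
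\end{lemma}

\noindent{\it Proof.}
(i) We have $F(2\phi)\le\sum_{m\ge\mmin}(sm)^{-2}\le1/(2\mmin)<h(2\phi)$. So $\psi\le2\phi$.

If $\psi=\ln s$, the second bound follows from $\phi\le\ln s+\ln(s\,\mmin)/\mmin$. Otherwise $r_m\le e^{m\psi}\psi L$ for all $m$, where $L=\ln(e+1/\psi)$. The case $m=\mmin$ gives $e^L\le(1+e)e^yL$, whence $L\le2y+3$. Therefore
\[
\frac{\ln(s\,m\,r_m)}m\le\psi+\frac{\ln\big(s\,(e+m\psi)(2y+3)\big)}m ,
\]
and the last fraction decreases with $m$.

(ii) The equation $F(\psi)=h(\psi)$ reads
\[
y+\ln y+\ln\ln(e+m/y)=Q .
\]
If $y<1$ then $r\le e\,h(1/m)$, which leaves finitely many pairs $(m,r)$. If $y\ge1$ then $y\le Q\le2y+\ln\ln(e+m)\le2y+Q/2+1$, so $y\le Q\le6y$. Replacing $y$ by $Q$ inside the logarithms thus changes them by $O(1)$. \qed

\medskip
\noindent{\it Proof of Corollary \ref{cor}.}
We have $\nu\le t+1$ and $\rho_*\ln\mmin=\rho_*\ln t+\rho_*\ln(1/\rho_*)\le\ln(1+t)+1$. So the estimate in (a) follows from Theorem \ref{thm1} and Proposition \ref{prop.LB}. Either $t=\mmin$ or $e^{-y}\le h(y/\mmin)$, and this shows that $t\to\infty$ with $\mmin$ for fixed $s$.

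By Theorem \ref{thm1} and \eqref{eq.triv}, both $\Pav$ and $\Pmax$ are within an absolute factor of $\psi+(\ln s)/\mmin$. By Lemma \ref{lem.psi}(i), so is $\phi$. This proves (b).

The inequalities in (c) follow from (a) and Lemma \ref{lem.psi}(i), as $y=t\ln s$. Finally, fix $s$ and let $\mmin\to\infty$. A single word has $\psi\sim\phi$. One word of each length $m\ge\mmin$ gives $F(z)=e^{-\mmin z}/(1-e^{-z})$, so that $\psi\sim2(\ln\mmin)/\mmin\sim2\phi$. \qed

\end{document}
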